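# Bridgeless graphs of diameter 4 have oriented diameter at most 14

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let f(d) be the largest oriented diameter of a bridgeless graph of diameter d. The best known bounds for d = 4 were 12 ≤ f(4) ≤ 16. We prove that f(4) ≤ 14.

## 1. Introduction

Graphs are finite, connected and loopless, and parallel edges are allowed. The *oriented diameter* of a bridgeless graph is the least diameter of a strong orientation of it. Let ℓ(e) be the length of a shortest cycle through the edge e. Following Lin and You [7], the *edge girth* of the graph is the maximum of ℓ(e), and F(d,g) is the largest oriented diameter of a bridgeless graph with diameter d and edge girth g.

Chvátal and Thomassen [3] proved that f(2) = 6 and 12 ≤ f(4) ≤ 40. The work of Kwok, Liu and West [5] and of Wang and Chen [8] gives f(3) = 9. For diameter 4 the later results are as follows.

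- Babu, Benson, Rajendraprasad and Vaka [2] proved f(4) ≤ 21.
- Lin and You [7] proved F(4,2) = 4, F(4,3) ≤ 12, F(4,9) = 12, and F(4,g) ≤ 13 for g = 6, 7, 8. They asked for better bounds when g = 4, 5.
- Lin, Wang and You [6] proved F(4,4) ≤ 17 and F(4,5) ≤ 18.
- Feng, Lei, Lian and Ren [4] proved f(4) ≤ 16 for simple graphs. This is the best previous bound that we know of.

**Theorem.** *Every bridgeless graph of diameter at most 4 has a strong orientation of diameter at most 14. In particular F(4,4) ≤ 14, F(4,5) ≤ 14 and*

$$12\le f(4)\le 14 .$$

The exact value of f(4) remains open.

We use two known results.

- A bridgeless graph of radius r has an orientation in which some vertex is at directed distance at most r² + r to and from every vertex [3].
- A bridgeless graph of diameter d and edge girth at most 3 has oriented diameter at most 3d [7].

These give the bound 12 when the radius is at most 2 or the edge girth is at most 3. **From now on G is bridgeless, with diameter at most 4, radius at least 3 and edge girth g ≥ 4.**

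As in [2, 4–8], we classify vertices by their distances to the ends of an edge. The labels in Section 4 are a variant of the adjusted distances of [4]. Our greedy pairings are a form of the R–S orientation of [5, 8]. A Helly argument for balls was used by Ai, Feng, Lei and Ren [1] to determine f(d) asymptotically. Here such an argument confines the difficult vertices to one level set of a difference of two distances. We then change the root edge to remove the worst configurations from that level set. The pairs of vertices that are still too far apart through the root edge are joined by routes that avoid it.

## 2. Frames

Write d for distance in G. A *ball* is a set B(x) = {y : d(x,y) ≤ 2}. **Any two balls intersect.**

Let uv be an edge with ℓ(uv) = g. Let d′ be distance in G′ = G − uv, and put φ(x) = d′(x,v) − d′(x,u).

**Lemma 1.** *Every vertex x satisfies g − 1 ≤ d′(x,u) + d′(x,v) ≤ 8. After possibly exchanging u and v, there is an integer k with 0 ≤ k ≤ min(4, g − 1) such that neither {φ < k} nor {φ > k} contains a ball.*

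*Proof.* The lower bound is the triangle inequality. Suppose the sum is at least 9, say with d′(x,v) ≥ 5. Take y on a shortest x–v path of G′ with d′(x,y) = 5. A shortest x–y path of G has length at most 4, so it uses uv, and it reaches u before v. Its length is then at least d′(x,u) + 1 + d′(x,v) − 5 ≥ 5, a contradiction.

Let μ be the largest minimum, and ν the smallest maximum, of φ on a ball. Since balls intersect, μ ≤ ν. Exchanging u and v if necessary, assume ν ≥ 0, and take k = max(0, μ). Then μ ≤ k ≤ ν ≤ g − 1, so neither set contains a ball. If k > 0, then φ ≥ k on some ball B(x). This ball avoids v, so d′(x,u) ≥ 2 and k ≤ φ(x) ≤ 4. ∎

Call such a triple (u,v,k) a *frame*. Let ε ∈ {0,1} be the parity of k, and put

$$\alpha(x)=d'(x,u)+\lceil k/2\rceil,\qquad \beta(x)=d'(x,v)-\lfloor k/2\rfloor .$$

Then β − α = φ − k and g − 1 + ε ≤ α + β ≤ 8 + ε. So the vertex set is partitioned into

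$$X=\{\beta<\alpha\},\quad Y=\{\alpha<\beta\},\quad N=\{\alpha=\beta=2\},\quad W=\{\alpha=\beta=3\},\quad T=\{\alpha=\beta=4\}.$$

An *α-parent* of a vertex is a neighbour in G′ with smaller α, and a *β-parent* is defined likewise. Every vertex other than u has an α-parent, and every vertex other than v has a β-parent. The following facts are immediate.

- Neither X nor Y contains a ball.
- We have v ∈ X, u ∈ Y ∪ N and −2 ≤ β(v) ≤ 0 ≤ α(u) ≤ 2. If u ∈ N, then N = {u} and Y = ∅, and we call the frame *extreme*.
- We have β ≤ 3 + ε on X and α ≤ 4 outside X. Likewise α ≤ 3 + ε on Y and β ≤ 4 outside Y.
- The β-parents of vertices of X, N, W, T lie in X, X, X ∪ N, X ∪ W respectively. The same holds for α-parents, with Y in place of X.
- If N ≠ ∅, then g + ε ≤ 5.

The *mirror* of a statement or construction exchanges u with v, α with β, and X with Y. It also reverses all arcs and exchanges the labels a, b and the signs +, − introduced below.

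A *stem* is a vertex w ∈ W with exactly one edge to N and all its other edges to T. Its neighbour p(w) ∈ N is its *base*, and T(w) is its set of neighbours in T.

A vertex z ∈ T is *private* if it has exactly one neighbour outside T. If that neighbour is a stem, we say that z *hangs* from it, and we write w(z) for the stem and p(z) for the base. A stem w is *long* if all vertices of T(w) are private, and *short* otherwise. Let K_r(z) be the set of vertices within distance r of z in G[T].

Call x *low* if min(α(x), β(x)) ≤ 2. We record four properties.

**(P1)** Every ball contains a low vertex. No low vertex lies in T or is adjacent to T.

**(P2)** If z hangs, then p(z) is the only low vertex of B(z). If w is a stem, then every low vertex of B(w) is equal or adjacent to p(w).

**(P3)** If all vertices of K₁(z) hang, then B(z) consists of p(z), the stems of the vertices of K₁(z), and K₂(z) ∪ T(w(z)).

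**(P4)** Let w be a stem with base p. Then ℓ(pw) ∈ {4,5}. Every 4-cycle through pw has the form p w z w′ p with z ∈ T and w′ ∈ W. If w is long, then ℓ(pw) = 5, and every 5-cycle through pw has the form p w z z′ w′ p with z, z′ ∈ T and w′ ∈ W.

For (P1), note that min(α,β) ≤ 4 at the centre of the ball, and follow parents for two steps or until u or v is reached. For (P4), note that g ≤ 5 and that a vertex adjacent to both N and T lies in W. The rest follows from the definitions.

## 3. Choosing the frame when g = 5

Call z ∈ T *deep* if all vertices of K₂(z) hang. Call z *pendant* if, in addition, they all have the same base p. In that case every vertex of B(z) − p is a stem with base p or a neighbour in T of such a stem, so B(z) ⊆ B(p).

An *obstacle* is a vertex z of one of the following types.

- **(L)** z is deep but not pendant, and all stems of vertices of K₂(z) are long.
- **(A)** z is pendant with base p, and ℓ(pw) = 5 for every stem w of a vertex of K₂(z).
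- **(B)** The frame is not extreme, all vertices of K₃(z) hang and have the same base p, and some edge e at p has ℓ(e) = 5.

**Proposition 2.** *If g = 5, then some frame has no obstacle.*

We shall compare an *old* frame, in which p ∈ N, with a *new* frame on an edge pt with ℓ(pt) = 5. Objects of the new frame are starred.

Suppose N\* ≠ ∅. Then there is i ∈ {0,…,4} such that the distances to (p,t) in G − pt are

$$(i,\,4-i)\text{ on }N^*,\qquad (i+1,\,5-i)\text{ on }W^*,\qquad (i+2,\,6-i)\text{ on }T^*.$$

In G, the vertices of these three sets have distances j, j + 1, j + 2 from p, where j = 0, 1, 2, 2, 1 for i = 0, 1, 2, 3, 4 respectively. Consequently:

**(G)** Every shortest path to p from a new stem, or from a vertex hanging from it, passes through the base of that stem.

Write δ for distance from t in G − pt.

**Claim 1.** *Suppose G − p has a path of length at most 3 from t to a vertex q with d(q,p) ≥ 3. Then the new frame has no deep vertex with base p.*

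*Proof.* Suppose z\* is one, so i = 0. Take m ∈ B(q) ∩ B(z\*). Then m ≠ p, so m is a new stem or lies in T\*. A shortest q–m path avoids p and therefore contains a vertex of T\*. That vertex has δ ≤ 5, but δ = 6 on T\*. ∎

**Claim 2.** *Let z be an old obstacle of type (L), with stem w and base p. Then a new frame on pw has no obstacle.*

*Proof.* Suppose z\* is an obstacle, with base p\*. Some q ∈ K₂(z) has a base other than p, and d(q,p) ≥ 3 by (P2). Claim 1 gives j ≠ 0, so p ∉ N\* ∪ W\* ∪ T\*. Note that δ ≤ 3 on B(z) − p.

*Case j = 1.* Let y ∈ K₁\*(z\*). We first show that its new base is an old long stem with base p. If i = 4, that base is w. If i = 1, then δ ≥ 4 on W\* ∪ T\*, so by (P3) the ball B(y) can meet B(z) only in the new base of y. This base is therefore a neighbour of p in B(z), and hence an old long stem.

The new stem of y is a neighbour of this long stem other than p, so it is a private vertex of T. Hence y ∈ T. We have shown that z\* and all its neighbours lie in T. This is impossible, since the old parents of z\* lie outside T.

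*Case j = 2.* Here δ ∈ {1,2} on N\*. Since w is long, N\* ⊆ T.

Suppose first that z\* is pendant. We claim that p\* ∈ B(z). If i = 3, then p\* ∈ T(w). If i = 2, take m ∈ B(z) ∩ B(z\*). Either m = p\*, or m is a new stem with δ(m) = 3. In the latter case d(z,m) = 2, and the middle vertex of a shortest z–m path has δ = 2, so it is p\*. This proves the claim.

All vertices of B(z) ∩ T hang, so by (P2) the only old low vertex of B(p\*) is p. But B(z\*) ⊆ B(p\*) − p, contrary to (P1).

So z\* has type (L). The old frame has two distinct bases, so it is not extreme. Hence r = d(u,p) is 1 or 2, and all vertices of T have distance r + 2 ≥ 3 from u. Take q ∈ B(z\*) ∩ B(u). There is a walk from q through u to p that has length at most r + 2 and avoids T.

The vertex q is p\*, or is a new stem, or hangs in the new frame. By (G), every shortest q–p path meets N\* ⊆ T. So the walk is not a shortest path, and d(q,p) ≤ r + 1. On the other hand q ∉ T, so q ∉ N\* and d(q,p) ≥ 3. Thus r = 2 and q is a new stem. Its base lies in T and within distance 3 of u, although r + 2 = 4. ∎

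**Claim 3.** *Let z be old pendant, with stem w and base p. Let z\* be new pendant, with base p\* ≠ p. Then p\* ∈ T(w).*

*Proof.* We have j ≥ 1 and B(z\*) ⊆ B(p\*) − p. Take m ∈ B(z) ∩ B(z\*), so d(m,p) ≤ 2.

Suppose j = 1. We show that p\* is an old stem with base p. This is clear if m = p\*. Otherwise m is a new stem at distance 2 from p. It is adjacent to an old stem with base p, and that stem is p\* by (G). By (P2), an old low vertex of B(z\*) must now be adjacent to p. The only vertex of B(z\*) adjacent to p is p\*, which is not low in the old frame. This contradicts (P1).

So j = 2 and m = p\* ∈ K₂(z) ∪ T(w). If p\* ∈ K₂(z), then p is the only old low vertex of B(p\*), again contradicting (P1). ∎

*Proof of Proposition 2.* Suppose every frame has an obstacle. By Claim 2, no obstacle has type (L), so all obstacles are pendant. For each obstacle z with base p we define a *next frame*. It lies on an edge at p and has no obstacle with base p.

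- Let z have type (A). Take q with d(q,p) ≥ 3, which exists since the radius is at least 3. As B(q) meets B(z) − p, some stem t of a vertex of K₂(z) is within distance 3 of q in G − p. Choose such a pair (q,t), **with t = w(z) if possible**. Take a frame on pt. Claim 1 applies to it.
- Let z have type (B) but not (A). Take a frame on any edge at p with ℓ = 5. If it has an obstacle with base p, then the frame is extreme, so that obstacle has type (A). In this case use the next frame of that obstacle instead.

Start with an obstacle z₀, chosen of type (B) if any frame has one of that type. Let z₁ be an obstacle in the next frame of z₀, and let z₂ be an obstacle in the next frame of z₁. Write wᵢ and pᵢ for their stems and bases. By Claim 3, p₁ is adjacent to w₀, p₂ is adjacent to w₁, and

$$d(p_0,p_1)=d(p_1,p_2)=2,\qquad d(p_0,w_1)=d(p_1,w_2)=3,\qquad d(p_0,p_2)=4 .$$

Take m ∈ B(z₀) ∩ B(z₂). Since d(m,p₀) ≤ 2, we have d(m,p₂) ≥ 2. So m lies in the set T of the last frame, and d(m,p₁) = 4.

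Suppose z₀ has type (B). Since d(m,p₁) = 4, the vertex m has distance 2 from p₀ and is not adjacent to w₀. So m ∈ K₂(z₀), and all neighbours of m lie in B(p₀). But m is adjacent to a stem with base p₂, and that stem has distance at least 3 from p₀. This is a contradiction.

Otherwise z₁ has type (A). The path w₁p₂w₂ shows that the last frame was chosen on p₁w₁. It has i = 3, so m has distance 5 from p₁ in G − p₁w₁. But there is a walk p₁w₀p₀…m of length at most 4 inside B(p₀), and it avoids w₁. This is again a contradiction. ∎

**Fix a frame for the rest of the paper, with no obstacle if g = 5.**

## 4. Labels, and the orientation of one side

We always direct u → v. Edges that are never given a direction may be directed arbitrarily at the end. Write ∂ for directed distance, and put

$$a(x)=\min\{\partial(x,u)+\alpha(u),\ \partial(x,v)+4\},\qquad b(y)=\min\{\partial(v,y)+\beta(v),\ \partial(u,y)+4\}.$$

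Thus a(v) ≤ 4 and b(u) ≤ 4. An arc x → y gives a(x) ≤ a(y) + 1 and b(y) ≤ b(x) + 1. If ∂(v,u) ≤ 8, then

$$\partial(x,y)\le a(x)+b(y)+1-\varepsilon. \tag{1}$$

Indeed, the two first terms in the minima give exactly this bound, since α(u) + β(v) = ε. Each of the other three combinations gives at most a(x) + b(y).

Call x *a-exact* if ∂(x,u) ≤ d′(x,u). This implies a(x) ≤ α(x). Call x *b-exact* if ∂(v,x) ≤ d′(v,x). This implies b(x) ≤ β(x).

**The side orientation.** Let v ∈ A₀ ⊆ A ⊆ V(G) − u. Suppose that β ≤ 4 on A and that every vertex of A − v has a β-parent in A. Choose one such parent edge for each vertex. These edges form a tree on A rooted at v.

Call a vertex of A *dead* if it is neither in A₀ nor adjacent to A₀. Assume that dead vertices have β ≥ 3. Let S be the set of c ∈ A − A₀ such that the parent edge of c goes to A₀, no other edge at c goes to A₀, and all children of c are dead.

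First declare *down* every vertex of S that has children, together with all its descendants. Then go through the childless vertices of S, declaring a vertex down if it has no down neighbour in S so far. All other vertices of A are *up*.

Direct the parent edge of an up vertex away from the parent, and that of a down vertex towards the parent. Direct non-tree edges of G[A] as follows:

- from up vertices to down vertices;
- from up vertices outside A₀ to A₀;
- from down vertices outside S to down vertices in S.

A *pointer* is a vertex of A − A₀ that has an edge to A₀ and has all its edges to A₀ directed into A₀.

**Lemma 3.**

1. *All vertices of A₀ are up, and every up vertex is b-exact.*
2. *Let x be a vertex of S, or an up vertex that is not dead. Then ∂(x,A₀) ≤ 1, or x has an out-neighbour that is a pointer.*
3. *A childless down vertex of S has no down neighbour in S.*

*Proof.* Children of vertices of S are dead and have β ≥ 3. Their children, if any, are leaves and lie outside A₀. So no down vertex is in A₀. The ancestors of an up vertex are up, which completes the proof of part 1. Part 3 holds by construction.

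For part 2, a down vertex of S is itself a pointer, and an up vertex of S has a down out-neighbour in S. Now let x ∉ S ∪ A₀ be up and not dead. Any edge from x to A₀ other than its parent edge is directed into A₀. If there is no such edge, then x has a child outside A₀ that is not dead. This child is up and its parent is outside A₀, so it is a pointer. ∎

## 5. Thin frames

Let M be the set of vertices outside X that have α = 4 and have a neighbour in X. The frame is *thin* if X ∪ M contains a ball, or if the mirror condition holds.

**Proposition 4.** *If the frame is thin, then G has an orientation of diameter at most 14.*

*Proof.* The two conditions are treated symmetrically, so suppose X ∪ M contains a ball. Then its complement Y′ contains no ball. Also u ∈ Y′, and all α-parents of vertices of M ∪ Y′ lie in Y′.

Let X₀ be the set of vertices of X with a neighbour outside X, and define Y₀ ⊆ Y′ likewise. Then v ∈ X₀ and u ∈ Y₀. Give (X,X₀) the side orientation and (Y′,Y₀) its mirror. There are no dead vertices, since neither X nor Y′ contains a ball. Direct the edges of G′ from X to M ∪ Y′ and from M to Y′.

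The vertices of X₀ are b-exact, and those of M ∪ Y₀ are a-exact. Any edge xm of G′ leaving X therefore gives ∂(v,u) ≤ β(x) + 1 + α(m) − ε ≤ 8. We also obtain:

- a ≤ 4 and b ≤ 4 + ε on M;
- a ≤ 5 on X₀, and a ≤ 4 at vertices of X adjacent to Y′;
- b ≤ 5 + ε on Y₀, and b ≤ 4 + ε at vertices of Y′ adjacent to X.

By Lemma 3(2), a ≤ 7 on X and b ≤ 7 + ε on Y′. A down vertex of X is childless and has a second edge, since G is bridgeless. By Lemma 3(3) this edge comes from an up vertex. So b ≤ 4 + ε on X, and similarly a ≤ 5 on Y′.

By (1), ∂(x,y) ≤ 14 unless x ∈ X, y ∈ Y′, a(x) = 7 and b(y) = 7 + ε. In that case there are arcs x → x′ and y′ → y, where x′ is a pointer and y′ is a mirror pointer.

Take a shortest x′–y′ path in G. Its second vertex x₁ lies in X, and its penultimate vertex y₁ lies in Y′. If x₁ had a neighbour in Y′, then a(x) ≤ 6. If y₁ had a neighbour in X, then b(y) ≤ 6 + ε. So the path is x′x₁my₁y′ with m ∈ M. This path is directed, and ∂(x,y) ≤ 6. ∎

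**From now on the frame is not thin.**

## 6. The basic orientation

We give each vertex of W a sign, so that W = W⁺ ∪ W⁻. We use the following *extension principle*. Suppose some vertices of a graph have signs and every unsigned vertex has a neighbour. Then the signs can be extended so that every newly signed vertex has a neighbour of the opposite sign. To see this, maximize the number of edges whose ends have opposite signs.

**Step 1: vertices of W that are not stems.** Direct the edges of G′ from X to N ∪ W ∪ Y and from N ∪ W to Y.

Call w ∈ W *free* if it has at least two edges to parents of either kind. A free vertex has two distinct edges, one to a β-parent and one to an α-parent. Direct the first into w and the second out of w, which agrees with the directions already given. Direct its other edges to N into w. Give w the sign − if it has edges to N and they all leave w. Otherwise give it the sign +.

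A vertex of W that is not free has just one edge to a parent, and this edge goes to N. It will be directed out of N if the sign is +, and into N if the sign is −.

Consider the vertices of W that are neither free nor stems. Give + to those with a neighbour in Y. Among the others, give − to those with a neighbour in X. Each remaining one has a neighbour in W, and we sign these by the extension principle. Direct all edges from W⁺ to W⁻.

**Step 2: stems.** A *port* of z ∈ T is an edge from z to one of its parents. It is an *in-port* if the parent is in X ∪ W⁺, and an *out-port* if the parent is in Y ∪ W⁻. The only exceptions are made in (ii) below. We sign the stems in four rounds, using (P4).

(i) Consider the stems w on a 4-cycle p w z w′ p such that p = p(w) is the only neighbour of w′ in N. If w′ is a stem, it is also of this kind. By the extension principle, sign these stems so that each has such a cycle with w′ of the opposite sign.

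(ii) For every other stem w with ℓ(pw) = 4, where p = p(w), fix a 4-cycle p w z w′ p. Here w′ is free. Give w the sign + if the edge w′p of this cycle is directed to p, and − otherwise. Declare the edge zw′ an out-port if it lies on the fixed cycle of some stem of sign +, and an in-port otherwise. In either case z has ports of both kinds.

If any stem is still unsigned, then g = 5 and ε = 0, so every edge leaving T is a port.

(iii) Each remaining short stem shares a neighbour in T with another vertex of X ∪ Y ∪ W, and that vertex is not a long stem. Regard X as + and Y as −, and apply the extension principle to this relation. Every short stem now has a neighbour in T with ports of both kinds.

(iv) It remains to sign the long stems.

- If the frame is extreme, round (ii) is empty. Use the extension principle so that every long stem w lies on a 5-cycle u w z z′ w′ u with w′ of the opposite sign.
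- If the frame is not extreme, take the long stems one at a time. Give w the sign + if some vertex of T − T(w) adjacent to T(w) already has an out-port. Otherwise give it the sign −.

Let T⁺, T⁻ and T⁰ be the sets of vertices of T with only in-ports, only out-ports, and both kinds, respectively. Every vertex of T⁺ has a neighbour in W, and all its neighbours in W lie in W⁺. The mirror statement holds for T⁻.

Let T₁⁺ be the set of vertices of T⁺ with a neighbour in T⁰ ∪ T⁻ ∪ Y, and let T₁⁻ be its mirror. The rule in (iv) has the following consequence.

**(Q)** If the frame is not extreme and w is a long stem of sign −, then every vertex of T − T(w) adjacent to T(w) lies in T⁺.

Indeed, such a vertex had no out-port when w was signed, and any later long stem adjacent to it received +. Such a vertex exists by (P4). It follows that, in both kinds of frame, every long stem of sign ± has a neighbour in T₁^±.

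**Step 3: the remaining directions.** Direct in-ports from W into T, and out-ports from T into W. Direct

$$X\to T^0\cup T^-,\qquad T^+\cup T^0\to Y,\qquad T^+\to T^0\cup T^-,\qquad T^0\to T^- .$$

Let X₀ be the set of vertices of X with a neighbour outside X ∪ T⁺. It contains v. Every dead vertex x of (X,X₀) has a neighbour in T⁺, since otherwise B(x) ⊆ X ∪ M and the frame is thin. In particular, dead vertices have β ≥ 3.

Give (X,X₀) the side orientation. Direct each edge between X and T⁺ out of X if its end in X is up, and into X if that end is down. If Y ≠ ∅, define Y₀ and treat Y and T⁻ in the mirror way.

**Lemma 5.** *The following statements and their mirrors hold.*

1. *The free vertices and the vertices of X₀ ∪ N ∪ W⁺ ∪ T⁰ ∪ T₁⁺ are b-exact. Also ∂(v,u) ≤ g − 1 ≤ 8.*
2. *We have a ≤ 4 on vertices of W that are not stems, a ≤ 5 on short stems and on T₁⁺, and a ≤ 6 on long stems.*
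3. *If w ∈ W⁺ is a stem with base p and ℓ(pw) = 4, then ∂(w,p) ≤ 5. The same holds if w ∈ W⁺ is a long stem and the frame is extreme.*
4. *If x ∈ X₀ − v, then a(x) ≤ min(5, β(x) + 2).*
5. *In X, down vertices have a ≤ 5 + ε, and up vertices that are not dead have a ≤ 7.*

*Proof.* (1) For X₀ this is Lemma 3. Every other listed vertex receives an arc from a listed β-parent.

Now let xm be the first edge leaving X on a shortest v–u path of G′. If m ∉ Y ∪ N, then m has a β-parent in X and an α-parent in Y, so m is free or lies in T⁰. In all cases x ∈ X₀, x → m, and m is a-exact. Hence ∂(v,u) ≤ g − 1, which is at most 8 by Lemma 1.

(2) Free vertices and vertices of W⁻ are a-exact. Any other vertex of W that is not a stem has an a-exact out-neighbour in Y₀ ∪ W⁻ with α ≤ 3. A short stem of sign + has an out-neighbour in T⁰. A vertex of T₁⁺ has one in T⁰ ∪ T₁⁻ ∪ Y₀. A long stem of sign + has one in T₁⁺.

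(3) The cycles from round (i), and from round (iv) in an extreme frame, are directed. Here we choose the edge between p and w′ suitably if there are parallel edges. The cycles from round (ii) for stems of sign + are directed too.

For a stem w of sign − from round (ii), the cycle is directed unless zw′ also lies on the fixed cycle p₂w₂zw′p₂ of a stem w₂ of sign +. In that case p → w′ → p₂ → w₂ → z → w has length 5.

(4) The vertex x has an out-neighbour m ∉ X ∪ T⁺, and α(m) ≤ min(4, β(x) + 1). By (1), m is a-exact unless it is a vertex of W⁺ that is not free. In that case β(x) ≥ 3 and m is not a stem, so a(m) ≤ 4.

(5) For up vertices use (4), a(v) ≤ 4 and Lemma 3(2). A down vertex x is equal to, or descends from, a down vertex c ∈ S. Let x₁ ∈ X₀ be the parent of c. Then a(x) ≤ a(x₁) + β(x) − β(x₁). If x₁ ≠ v, this is at most β(x) + 2 ≤ 5 + ε. If x₁ = v, then β(c) ≤ 1, so c has no dead child. Hence x = c and a(x) ≤ 5.

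The mirror statement has one more case, in which the parent of c is u and c has a dead child. Then α(u) ≥ 1 and T⁻ ≠ ∅. This forces N ≠ ∅, since otherwise all of W is free and of sign +. So α(u) + β(u) = g − 1 + ε ≤ 4. By (1), b(u) ≤ β(u) ≤ 3 ≤ α(u) + 2, and the calculation above applies. ∎

In what follows we direct further edges inside T⁺ and inside T⁻. We also reverse some ports between W and vertices of T^± − T₁^±. The proof of Lemma 5 uses none of these ports, so the lemma stays valid. A vertex of T⁺ that keeps an arc from W has b ≤ 4.

**Lemma 6.** *Suppose that in the final orientation every vertex of T⁺ with a neighbour in X has b ≤ 4 + ε, and every vertex of T⁺ with an up neighbour in X has a ≤ 6. Then a ≤ 7 and b ≤ 6 + ε on X. The mirror statement also holds.*

*Proof.* A dead up vertex has an out-neighbour in T⁺, so it has a ≤ 7. For the other vertices, Lemma 5(5) bounds a.

Up vertices have b ≤ 3 + ε. A down vertex outside S has an in-neighbour in X₀ ∪ T⁺, so it has b ≤ 5 + ε. A down vertex of S with children receives an arc from a child. A childless down vertex of S has a second edge. By Lemma 3(3), this edge comes from T⁺, from an up vertex, or from a down vertex outside S. ∎

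## 7. Completing the proof when ε = 1

There are no long stems, by (P4) and the fact that N ≠ ∅ implies g = 4. So a, b ≤ 5 on W.

For each z ∈ T⁺ − T₁⁺ fix a port e_z to W. Mark z if it has another edge coming from W or from an up vertex of X. Then go through the unmarked vertices of T⁺ − T₁⁺ that have no neighbour in X, marking a vertex if it has no marked neighbour so far. Reverse e_z for every marked z, and direct the edges of G[T⁺] from unmarked to marked vertices.

A marked vertex has a ≤ 6. It also has b ≤ 5. This is clear for vertices marked in the first stage. A vertex marked in the second stage has a second edge, which must come from an unmarked vertex of T⁺.

An unmarked vertex has b ≤ 4. It lies in T₁⁺, or has a marked out-neighbour, or has a down out-neighbour in X. So it has a ≤ 7.

The hypotheses of Lemma 6 hold. Treat T⁻ in the mirror way. Then a ≤ 7 and b ≤ 7 everywhere, and (1) gives diameter at most 14.

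## 8. Completing the proof when ε = 0

Put P = X ∪ W⁺ ∪ T⁺ and Q = Y ∪ W⁻ ∪ T⁻. The sets P, Q, N, T⁰ partition the vertex set. Every edge leaving T is a port, so there are no edges between X and T⁻ or between Y and T⁺.

In 8.1 and 8.2 we describe the treatment of T⁺. The treatment of T⁻ is its mirror.

### 8.1 The vertices of T⁺

Let T₂⁺ be the set of vertices of T⁺ − T₁⁺ adjacent to T₁⁺, and direct T₂⁺ → T₁⁺. Then a ≤ 6 on T₂⁺. Call the vertices of T⁺ − (T₁⁺ ∪ T₂⁺) *remote*. If z is remote, then K₂(z) ⊆ T⁺.

Let z be remote and not private. If z has a down neighbour in X, then a(z) ≤ 6 already. Otherwise reverse a port between z and some q ∈ W. Since q is not a long stem, a(z) ≤ 6. Another neighbour of z, in W⁺ or among the up vertices of X, still gives b(z) ≤ 4.

A vertex of T⁺ adjacent to X is not private. So Lemma 6 now gives **a ≤ 7 and b ≤ 6 on X**.

Among the private remote vertices that do not hang, choose a maximal independent set I. Reverse one port at each vertex of I, and direct all edges of G[T] at I into I. Then a ≤ 5 on I by Lemma 5(2), and a ≤ 6 on the neighbours of I in T. Each vertex of I has a second edge, which gives b ≤ 5.

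Let R⁺ be the set of remote vertices that hang and have no neighbour in I. On T⁺ − R⁺ we have a ≤ 6 and b ≤ 5, and b ≤ 4 outside I. For z ∈ R⁺, all neighbours of z in T lie in T⁺ − T₁⁺. Hence

$$B(z)\subseteq P\cup\{p(z)\}\cup\bigl(T^0\cap T(w(z))\bigr). \tag{2}$$

**Lemma 7.** *Let r ∈ {2,3}. Suppose C ⊆ R⁺ contains every vertex of R⁺ with a long stem, and contains no set K_r(z). Then we can reverse one port at each vertex of a set D ⊆ R⁺, and direct the edges of G[T] at R⁺, so that:*

- *every vertex of R⁺ − D has an out-neighbour in D − C;*
- *b ≤ 4 + r on R⁺.*

*In particular a ≤ 7 on R⁺, and a ≤ 6 at vertices of D with a short stem.*

*Proof.* Put into D every vertex of C with no neighbour in R⁺ − C, and every vertex of R⁺ − C with a neighbour in C. Then go through the other vertices of R⁺ − C, adding a vertex if it has no neighbour in the current D. Reverse one port at each vertex of D, and direct all edges from T − D to D. The first assertion holds by construction.

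The vertices of T − D adjacent to D have b ≤ 4. A vertex of D − C has a neighbour in T − D or a second port, so it has b ≤ 5.

Let x ∈ D ∩ C. A shortest path in G[T] from x to a vertex outside C has length at most r. If its last vertex is in R⁺, then the preceding vertex is outside D. Otherwise the last vertex is outside D. So x is joined to T − D by a path of length at most r whose other vertices lie in D ∩ C. Direct the edges inside D ∩ C by increasing length of a shortest such path. Then b(x) ≤ 4 + r.

The bounds on a follow from Lemma 5(2). ∎

### 8.2 Sources and sinks

Suppose Lemma 7 has been applied. A *source* is either a vertex of D, or a vertex x′ ∈ X such that B(x′) ⊆ P ∪ T⁰ and

$$\partial(x',m)\le 2\quad\text{for all } m\in B(x')\cap T^0. \tag{3}$$

By (2), the vertices of D also satisfy (3). *Sinks* are defined by the mirror conditions.

**Lemma 8.** *If x ∈ X and a(x) = 7, then x or one of its out-neighbours is a source in X.*

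*Proof.* Down vertices have a ≤ 5, so x is up. If x is dead, its neighbours lie in X − X₀ or in T⁺. None lies in T₁⁺, where a ≤ 5. Hence B(x) ⊆ P, and x is a source.

If x is not dead, then by Lemma 3(2) it has an out-neighbour x′ that is a pointer. Since a(x′) ≥ 6, the vertex x′ is up, and each of its neighbours x₁ ∈ X₀ has a(x₁) ≥ 5. So x₁ ≠ v, and x₁ has no neighbour in N ∪ W⁻ ∪ Y₀, where a ≤ 3. Thus B(x′) ⊆ P ∪ T⁰.

The vertex x′ has no neighbour in T⁰. A path of length 2 from x′ to T⁰ has its middle vertex in X₀ ∪ T₁⁺, and is therefore directed. ∎

### 8.3 The final choice

Suppose the frame is not extreme. Then **no vertex y ∈ R⁻ has a long stem**. Otherwise K₂(y) ⊆ T⁻ and (Q) would give K₂(y) ⊆ T(w(y)), making y an obstacle of type (A).

**Case 1: the frame is not extreme, and some z ∈ R⁺ has a long stem.**

Here g = 5. Put p = p(z). Since w(z) is long, (2) gives B(z) ⊆ P ∪ {p}. Every ball meets B(z), so the mirror of (2) shows that every vertex of R⁻ has base p.

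There is no obstacle of type (B), so R⁻ contains no set K₃(y). Apply the mirror of Lemma 7 with C = R⁻ and r = 3. Then D = R⁻, and all stems involved are short. So b ≤ 6 and a ≤ 7 on R⁻.

On R⁺, apply Lemma 7 with r = 2, taking for C the vertices with long stems. This is allowed because there is no obstacle of type (L) or (A). So a ≤ 7 and b ≤ 6 on R⁺.

A sink in Y would have a ball disjoint from B(z). By the mirror of Lemma 8, b ≤ 6 on Y. Hence a ≤ 7 and b ≤ 6 everywhere, and (1) gives diameter at most 14.

**Case 2: the frame is extreme, or no vertex of R⁺ ∪ R⁻ has a long stem.**

Call a vertex of N *mixed* if it is the base of a vertex of R⁺ and of a vertex of R⁻. If the frame is extreme, put p₀ = u. If it is not extreme and has exactly one mixed vertex, let p₀ be that vertex. In these two situations put

$$C^\pm=\{z\in R^\pm:\ p(z)=p_0,\ \ell(p_0w(z))=5\}.$$

Otherwise put C⁺ = C⁻ = ∅.

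These sets contain all vertices of R⁺ ∪ R⁻ with long stems. They are empty unless g = 5, and neither contains a set K₂(z), as there is no obstacle of type (A). Apply Lemma 7 to C⁺ and its mirror to C⁻, both with r = 2.

Now a, b ≤ 7 everywhere. The value a = 7 occurs only in X ∪ R⁺, and b = 7 only in Y ∪ R⁻. By (1), it remains to bound ∂(x,y) when a(x) = b(y) = 7.

By Lemmas 7 and 8, there is a source x′ with ∂(x,x′) ≤ 1. If x′ ∈ R⁺, we can take it so that either x′ ∉ C⁺, or x′ = x and its stem is long. Choose a sink y′ with ∂(y′,y) ≤ 1 in the mirror way.

If B(x′) and B(y′) share a vertex of T⁰, then (3) and its mirror give ∂(x,y) ≤ 6. Otherwise they can meet only in N. Then x′ ∈ R⁺ and y′ ∈ R⁻ have the same base p, which is mixed. Put w = w(x′) and w′ = w(y′). We have ∂(x,w) ≤ 2 and ∂(w′,y) ≤ 2.

Suppose p is the only mixed vertex, so p = p₀. By the choice of x′, either ℓ(pw) = 4, or w is long and the frame is extreme. The same holds for w′. Lemma 5(3) and its mirror give

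$$\partial(x,y)\le 2+\partial(w,p)+\partial(p,w')+2\le 14 .$$

Finally, suppose there is a second mixed vertex p₂, the base of x₂ ∈ R⁺ and of y₂ ∈ R⁻. By (2) and its mirror, B(x′) and B(y₂) meet in a vertex m₁ ∈ T⁰ adjacent to both w and w(y₂). Likewise B(x₂) and B(y′) meet in a vertex m₂ ∈ T⁰ adjacent to both w(x₂) and w′. The directed walk

$$w\to m_1\to w(y_2)\to p_2\to w(x_2)\to m_2\to w'$$

gives ∂(x,y) ≤ 10.

In every case G has an orientation of diameter at most 14. This proves the Theorem. ∎

## References

1. J. Ai, Y. Feng, H. Lei, Z. Ren, *The asymptotic maximum oriented diameter of graphs*, arXiv:2610.04660.
2. J. Babu, D. Benson, D. Rajendraprasad, S. N. Vaka, *An improvement to Chvátal and Thomassen's upper bound for oriented diameter*, Discrete Appl. Math. 304 (2021), 432–440.
3. V. Chvátal, C. Thomassen, *Distances in orientations of graphs*, J. Combin. Theory Ser. B 24 (1978), 61–75.
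4. Y. Feng, H. Lei, X. Lian, Z. Ren, *An improved upper bound for oriented diameter of graphs with diameter 4*, arXiv:2609.29526.
5. P. K. Kwok, Q. Liu, D. B. West, *Oriented diameter of graphs with diameter 3*, J. Combin. Theory Ser. B 100 (2010), 265–274.
6. J. Lin, X. Wang, L. You, *An improved upper bound on the oriented diameter of graphs with diameter 4*, arXiv:2605.11667.
7. J. Lin, L. You, *Oriented diameter of graphs with diameter 4 and given edge girth*, arXiv:2507.23517.
8. X. Wang, Y. Chen, *Optimal oriented diameter of graphs with diameter 3*, J. Combin. Theory Ser. B 155 (2022), 374–388.
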